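\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TOC}{\mathit{TOC}}
\newcommand{\ts}{\mathsf{t}}

\title{High Dimensional Consistent Digital Segments via Path Reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chiu and Korman determined when the total order construction of Christ {\em et al.} gives consistent digital rays (CDR) or consistent digital segments (CDS) in $\Z^d$ for $d\geq 3$. We give short, self-contained proofs of both characterizations. The two conditions for a CDS, which were originally obtained by separate arguments, follow together from walking one path backwards.

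The same method shows that allowing each point its own total order produces no further CDS. This settles a case that Chiu and Korman left open.
\end{abstract}

\section{Introduction}
Two Euclidean segments meet in a connected set, and every part of a segment is again a segment. These facts can fail once segments are rounded to a grid. The theory of consistent digital segments takes them as axioms and asks for grid paths that obey them while staying close to straight lines.

In the plane, Christ, P\'alv\"olgyi and Stojakovi\'c~\cite{CPS} obtain such a system from any total order on the integers. Chiu and Korman~\cite{CK} carried the construction over to higher dimensions and found that few orders survive: an order must be invariant under a shift by two, and it must be reversed by the reflection $a\mapsto -1-a$. Most of their work goes into the first condition, which they derive from an analysis of subtrees of rays.

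In this paper we show that the analysis can be omitted. Walking a path backwards reflects the numbers attached to its steps, and making the path longer moves the centre of the reflection. Symmetry therefore forces the order to respect many reflections, and two neighbouring reflections compose to a shift by two.

\section{Preliminaries}
Throughout, $d\geq 3$. We write $e_1,\ldots,e_d$ for the unit vectors of $\Z^d$ and put $\sigma(p)=p_1+\cdots+p_d$. A {\em step} is one of the $2d$ vectors $\pm e_i$.

\begin{definition}
Let $S\subseteq\Z^d\times\Z^d$. A family with exactly one {\em segment} $R(p,q)$ for each $(p,q)\in S$ is {\em consistent} if its members satisfy the following axioms.
\begin{itemize}
\item[(S1)] Grid path: $R(p,q)$ is a path from $p$ to $q$ whose consecutive points differ by a step.
\item[(S2)] Symmetry: if $(q,p)\in S$, then $R(q,p)$ is $R(p,q)$ walked backwards.
\item[(S3)] Subsegment: if $r\in R(p,q)$, then $(p,r)\in S$ and $R(p,r)\subseteq R(p,q)$.
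\item[(S4)] Prolongation: $R(p,q)\subsetneq R(p,r)$ for some $(p,r)\in S$.
\item[(S5)] Monotonicity: if $p_i=q_i$, then the $i$-th coordinate is constant on $R(p,q)$.
\end{itemize}
A consistent family is a {\em CDS} when $S=\Z^d\times\Z^d$, and a {\em CDR at $p$} when $S=\{p\}\times\Z^d$.
\end{definition}

The quality of a family is measured by the Hausdorff distance between $R(p,q)$ and the Euclidean segment $\overline{pq}$, as a function of the length $n$ of the latter.

\subsection{Previous work}
The axiomatic approach goes back to Luby~\cite{Luby}. Chun {\em et al.}~\cite{CKNT} built CDRs with distance $O(\log n)$ in every dimension, and Christ {\em et al.}~\cite{CPS} reached the same bound for planar CDSs, where it is optimal. Chowdhury and Gibson~\cite{CG} characterized all planar CDSs. In $\Z^d$, Chiu {\em et al.}~\cite{CKST} proved that every CDR has distance $\Omega(\log^{1/(d-1)}n)$.

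The closest work is that of Chiu and Korman~\cite{CK}, and theirs is the only earlier proof of the characterizations that we know. (Our comparisons refer to its arXiv version.) To obtain the shift condition, they determine which planar rays pass through a given point, split an interval into three classes to deduce a {\em subtree property}, and apply this property to three points in each of a family of parallel planes. They then transfer the order to all orthants, and only afterwards derive the reflection condition.

We keep several of their ideas. Paths in two directions that separate two given numbers appear in their necessity proofs, and Christ {\em et al.} already read comparisons off segments in this way. Our proof for CDRs is a condensed form of theirs, and a reversal computation also underlies their treatment of symmetry. What we add is a description of all orthants by one order on the steps, and a reversal lemma that assumes nothing about the total order. Applied to paths of varying length, this lemma replaces the subtree property, its application and the transfer step. No earlier result is used in our proofs.

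\paragraph*{Other definitions}
A {\em slope} is a vector $\ts\in T=\{+1,-1\}^d$, and its {\em orthant} at $p$ is $\mathcal{O}_\ts(p)=\{q\colon t_i(q_i-p_i)\geq0\text{ for all }i\}$. A path is {\em monotone} if it never uses two opposite steps.

For a total order $\theta$ on $\Z$ we write $a\prec_\theta b$ for its comparisons, and $\theta[s,\infty)$ for its restriction to $[s,\infty)$. The orders $\theta+c$ and $-\theta$ are the images of $\theta$ under $a\mapsto a+c$ and $a\mapsto -a$, and $\theta^{-1}$ is $\theta$ with all comparisons reversed. We abbreviate $\theta^*=-(\theta+1)^{-1}$. Unfolding the definitions, for every integer $m$,
\begin{equation}\label{eq:star}
a\prec_{\theta^*+m}b \iff m-1-b\prec_\theta m-1-a.
\end{equation}
Since the orders are total, two of them agree on a set as soon as every comparison of the first on that set holds in the second.

\subsection{Paper organization}
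Section~\ref{sec:toc} recalls the family $\TOC(\theta,p,\ts)$ of segments from $p$ to $\mathcal{O}_\ts(p)$ that an order $\theta$ defines, and shows when such families fit together.

\begin{theorem}[Characterization of CDRs~\cite{CK}]\label{thm:cdr}
Let $p\in\Z^d$, and let $\theta_\ts$ be a total order for each $\ts\in T$. Then $\bigcup_{\ts\in T}\TOC(\theta_\ts,p,\ts)$ is a CDR at $p$ if and only if
\[
\theta_\ts[\ts\cdot p,\infty)=\theta_{\ts'}[\ts'\cdot p,\infty)-\ts'\cdot p+\ts\cdot p\qquad\text{for all }\ts,\ts'\in T.
\]
\end{theorem}

Thus the order of one slope determines the whole CDR. We write $\TOC(\theta,p)$ for the CDR in which the slope $(+1,\ldots,+1)$ has order $\theta$, and put $\TOC(\theta)=\bigcup_{p\in\Z^d}\TOC(\theta,p)$. Section~\ref{sec:cds} proves the main theorem.

\begin{theorem}[Characterization of CDSs~\cite{CK}]\label{thm:cds}
$\TOC(\theta)$ is a CDS if and only if $\theta=\theta+2$ and $\theta=-(\theta+1)^{-1}$.
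\end{theorem}

Section~\ref{sec:more} is not needed for these two proofs. It lists the admissible orders, bounds their Hausdorff distance, and treats orders that vary from point to point. The conclusions of~\cite{CK} propose this last case for further study, and to our knowledge the following answer is new.

\begin{theorem}[Varying the order gives no new CDS]\label{thm:vary}
Let $\theta^p_\ts$ be an arbitrary total order for each point $p$ and slope $\ts$. If $\bigcup_{p,\ts}\TOC(\theta^p_\ts,p,\ts)$ is a CDS, then it equals $\TOC(\theta)$ for a single order $\theta$.
\end{theorem}

\section{The total order construction as sorting}\label{sec:toc}
We first recall the construction of~\cite{CPS,CK}. The {\em axis-order} of a slope $\ts$ lists the axes $i$ with $t_i=+1$ by increasing index, followed by those with $t_i=-1$ by decreasing index. For $q\in\mathcal{O}_\ts(p)$, the segment of $\TOC(\theta,p,\ts)$ from $p$ to $q$ makes $|q_i-p_i|$ steps $t_ie_i$ for each $i$. To decide when each is made, number the steps $\ts\cdot p,\ldots,\ts\cdot q-1$ along the path and arrange these numbers according to $\theta$. The first axis of the axis-order takes as many numbers as it needs from the front of this list, the second axis takes the next ones, and so on.

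\subsection{One order for all steps}
Order the steps by
\begin{equation}\label{eq:steps}
e_1<e_2<\cdots<e_d<-e_d<\cdots<-e_2<-e_1.
\end{equation}
On the steps $t_1e_1,\ldots,t_de_d$ this is the axis-order of $\ts$. Note also that negation reverses~\eqref{eq:steps}.

\begin{definition}
Number the steps of a monotone path consecutively from $s$, and call them $w_s,w_{s+1},\ldots$. The path is {\em $(\theta,s)$-sorted} if
\[
w_a<w_b\ \Longrightarrow\ a\prec_\theta b.
\]
Equivalently, its steps form a nondecreasing list when their numbers are arranged according to $\theta$.
\end{definition}

Only $\theta[s,\infty)$ matters here, and $(\theta,s)$-sorted means the same as $(\theta+c,s+c)$-sorted. All monotone paths from $p$ to $q$ have the same multiset of steps. This multiset has exactly one nondecreasing listing, and that listing is the one the construction uses. Hence we have the following.

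\begin{observation}\label{obs:sorted}
There is exactly one $(\theta,s)$-sorted path from $p$ to $q$. If $q\in\mathcal{O}_\ts(p)$ and $s=\ts\cdot p$, it is the segment of $\TOC(\theta,p,\ts)$ that ends at $q$.
\end{observation}

\subsection{Properties of sorted paths}

\begin{lemma}\label{lem:rays}
For any $\theta$, $s$ and $p$, the $(\theta,s)$-sorted paths that start at $p$ form a CDR.
\end{lemma}
\begin{proof}
There is one such path to each point. Monotone paths satisfy (S1) and (S5), and (S2) concerns only the trivial path $R(p,p)$. An initial part of a sorted path is sorted, which gives (S3). For (S4), insert the next unused number into the $\theta$-arranged list of numbers, and give it the same step as one of its neighbours in the list (any step, if the list was empty). The longer path is still monotone and sorted.
\end{proof}

Any single comparison of $\theta$ is witnessed by a sorted path. Let $a\prec_\theta b$ be numbers in an interval $[s,k-1]$, and let $u<v$ be steps that are not opposite. The {\em cut path} for $a\prec_\theta b$ on this interval starts at a point of our choice and has the steps
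\[
w_c=\begin{cases}u&\text{if }c\preceq_\theta a,\\ v&\text{otherwise,}\end{cases}\qquad c=s,\ldots,k-1.
\]

\begin{observation}\label{obs:cut}
The cut path is $(\theta,s)$-sorted and has $w_a<w_b$. So if it is also $(\theta',s)$-sorted, then $a\prec_{\theta'}b$.
\end{observation}

In particular, the segments of $\TOC(\theta,p,\ts)$ determine $\theta[\ts\cdot p,\infty)$.

\subsection{From orthants to CDRs}
\begin{proof}[Proof of Theorem~\ref{thm:cdr}]
Put $\varphi_\ts=\theta_\ts-\ts\cdot p$. Then $\TOC(\theta_\ts,p,\ts)$ consists of the $(\varphi_\ts,0)$-sorted paths from $p$ to $\mathcal{O}_\ts(p)$, and the condition of the theorem says that all $\varphi_\ts$ agree on $[0,\infty)$. If they do, the union is a CDR by Lemma~\ref{lem:rays}.

Conversely, let the union be a CDR. Any two slopes are joined by a sequence of single sign changes, so it suffices to compare slopes $\ts,\ts'$ that differ in one coordinate. As $d\geq3$, they share two steps $u<v$. Given $a,b\geq0$ with $a\prec_{\varphi_\ts}b$, take the cut path from $p$ on $[0,\max\{a,b\}]$ with these steps. It belongs to $\TOC(\theta_\ts,p,\ts)$ and ends in both orthants. A CDR has only one segment to that endpoint, so the path is also $(\varphi_{\ts'},0)$-sorted. Hence $a\prec_{\varphi_{\ts'}}b$.
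\end{proof}

The proof also describes the CDR explicitly, with no reference to slopes.

\begin{corollary}\label{cor:explicit}
$\TOC(\theta,p)$ is the set of all $(\theta,\sigma(p))$-sorted paths that start at $p$.
\end{corollary}

\section{Both conditions for CDSs from symmetry}\label{sec:cds}
Since every $\TOC(\theta,p)$ is a CDR, the only axiom that $\TOC(\theta)$ can violate is (S2). We therefore compute what happens to a path when it is walked backwards.

\begin{lemma}[Reversal Lemma]\label{lem:rev}
Let $P$ be a monotone path with $n$ steps from $p$ to $q$, and let $m=\sigma(p)+\sigma(q)+n$. Then $m$ is even, and for every total order $\theta$,
\[
\text{the reverse of $P$ is $(\theta,\sigma(q))$-sorted}\iff\text{$P$ is $(\theta^*+m,\sigma(p))$-sorted.}
\]
\end{lemma}
\begin{proof}
Each step changes $\sigma$ by $\pm1$, so $m$ is even. The step $w_a$ of $P$ with number $a=\sigma(p)+j$ is followed by $n-1-j$ steps. In the reverse path it therefore becomes the step $-w_a$ with number $\sigma(q)+n-1-j=m-1-a$. As negation reverses~\eqref{eq:steps}, the reverse path is sorted exactly when $w_a<w_b$ implies $m-1-b\prec_\theta m-1-a$. Now apply~\eqref{eq:star}.
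\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cds}]
If $\theta=\theta+2$ and $\theta=\theta^*$, then $\theta^*+m=\theta$ for all even $m$. By Corollary~\ref{cor:explicit} and Lemma~\ref{lem:rev}, the reverse of every segment is a segment, so (S2) holds.

Conversely, assume (S2). Let $a\prec_\theta b$, let $s=\min\{a,b\}$, and choose {\em any} $k>\max\{a,b\}$. Take the cut path on $[s,k-1]$ with steps $e_1<e_2$, starting at $p=se_1$. It is a segment of $\TOC(\theta)$, and hence so is its reverse. It has $k-s$ steps and ends at a point $q$ with $\sigma(q)=k$, so $m=2k$. Lemma~\ref{lem:rev} and Observation~\ref{obs:cut} give $a\prec_{\theta^*+2k}b$. By~\eqref{eq:star} and totality,
\begin{equation}\label{eq:key}
a\prec_\theta b\iff 2k-1-b\prec_\theta 2k-1-a\qquad\text{whenever }k>\max\{a,b\}.
\end{equation}
The right-hand side does not change when $(a,b,k)$ is replaced by $(a+2,b+2,k+1)$. Taking $k$ large, we get $a\prec_\theta b\iff a+2\prec_\theta b+2$, that is, $\theta=\theta+2$. We may then subtract $2k$ from both numbers on the right of~\eqref{eq:key}, which gives $\theta=\theta^*$.
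\end{proof}

\noindent{\bf Remark.} On $[\ts\cdot p,\infty)$, the order of slope $\ts$ at $p$ is $\theta+(\ts\cdot p-\sigma(p))$, and this shift is even. So when $\TOC(\theta)$ is a CDS, all points and slopes use $\theta$ itself. This is the transfer statement of~\cite{CK}, which here is a consequence of the theorem and not a step in its proof.

\section{Admissible orders and orders that vary}\label{sec:more}

\subsection{The admissible orders and their distance}
For completeness we recover two further results of~\cite{CK}. The distance argument is essentially the one given there.

If $\theta=\theta+2$, then each parity class appears in $\theta$ in increasing or in decreasing order. For such a $\theta$, consider the condition $a\prec_\theta b\iff-1-b\prec_\theta-1-a$. It is automatic when $a$ and $b$ have different parities, because the two pairs differ by the even shift $-1-a-b$. For equal parities it says that the two classes run in the same direction.

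If both classes increase, then $\theta$ is determined by the set $\{j\colon 0\prec_\theta 2j+1\}$, which is $\emptyset$, $\Z$ or a half-line $[j_0,\infty)$. Accordingly, all odd numbers come first, all even numbers come first, or $\theta$ is
\[
\cdots\prec0\prec2j_0+1\prec2\prec2j_0+3\prec\cdots.
\]
These orders and their reverses are exactly the ones allowed by Theorem~\ref{thm:cds}.

\begin{corollary}[\cite{CK}]\label{cor:dist}
If $\TOC(\theta)$ is a CDS, then for all $p\in\Z^d$ and $n\geq1$ the segment from $p$ to $q=p+2ne_1+4ne_2$ has Hausdorff distance $\Theta(n)$ from $\overline{pq}$.
\end{corollary}
\begin{proof}
Of the $6n$ step numbers, the $2n$ smallest in $\theta$ receive $e_1$. If the parity classes increase, each of the last $2n$ numbers has at least $2n$ numbers of its own parity below it in $\theta$. So the last $2n$ steps are $e_2$, and the path visits $q-2ne_2$. If the classes decrease, the same holds for the first $2n$ steps, and the path visits $p+2ne_2$. Both points are at distance $2n/\sqrt5$ from the line through $p$ and $q$. The upper bound holds because the path stays in the box spanned by $p$ and $q$.
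\end{proof}

\subsection{Different orders at different points}
\begin{proof}[Proof of Theorem~\ref{thm:vary}]
By Theorem~\ref{thm:cdr}, the segments from $p$ form $\TOC(\theta^p,p)$ for some order $\theta^p$. That is, they are the $(\varphi_p,0)$-sorted paths, where $\varphi_p=(\theta^p-\sigma(p))[0,\infty)$. By (S2) and (S3), deleting the first step of a segment leaves a segment.

We first claim that
\begin{equation}\label{eq:move}
\varphi_{p+u}=\varphi_p[1,\infty)-1\qquad\text{for }u=\pm e_i,\ i\geq2.
\end{equation}
Let $a,b\geq1$ and $a\prec_{\varphi_p}b$. Take the cut path from $p$ on $[0,\max\{a,b\}]$, with steps $e_1<u$ if $a\prec_{\varphi_p}0$, and with steps $u<-e_1$ otherwise. In both cases its first step is $u$. Deleting this step leaves a segment from $p+u$ in which every number has dropped by one. Hence $a-1\prec_{\varphi_{p+u}}b-1$, proving the claim.

Using~\eqref{eq:move} with $e_2$ and then with $-e_2$ gives $\varphi_p=\varphi_p[2,\infty)-2$. So $\theta^p[\sigma(p),\infty)$ extends uniquely to an order on $\Z$ that is invariant under a shift by two: to compare $a$ with $b$, compare $a+2j$ with $b+2j$ for large $j$. Replacing $\theta^p$ by this extension changes no segment. Since $\sigma(p+u)-\sigma(p)-1$ is even, \eqref{eq:move} now says that $\theta^{p+u}=\theta^p$. Thus $\theta^p$ depends only on $h=p_1$, and we call it $\eta_h$. By~\eqref{eq:star}, $\eta_h^*$ is also invariant under even shifts.

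Finally, let $a\prec_{\eta_h}b$, and choose $p$ with $p_1=h$ and $\sigma(p)=\min\{a,b\}$. Let $P$ be the cut path from $p$ on $[\sigma(p),\max\{a,b\}]$ with steps $e_2<e_3$. Obtain $P'$ from $P$ by changing the step with the $\eta_h$-smallest number from $e_2$ to $e_1$. Both paths are segments and have $w_a<w_b$, and their endpoints have first coordinates $h$ and $h+1$. By (S2) and Lemma~\ref{lem:rev}, $a$ precedes $b$ in both $\eta_h^*$ and $\eta_{h+1}^*$. Hence $\eta_h^*=\eta_h=\eta_{h+1}^*$ for every $h$, and so all $\eta_h$ are equal.
\end{proof}

\section{Conclusions}
The proof of the main theorem uses $d\geq3$ at one place only: neighbouring orthants share two steps, and so a cut path fits in their intersection. This forces all segments from $p$ to be numbered from $\sigma(p)$, after which symmetry gives both conditions. In the plane, neighbouring quadrants share a single step, and their orders can be chosen independently.

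By Theorem~\ref{thm:vary} and Corollary~\ref{cor:dist}, every CDS assembled from the families $\TOC(\theta^p_\ts,p,\ts)$ has linear Hausdorff distance, however the orders are chosen. Whether some other CDS in $\Z^3$ has distance $o(n)$ is not decided by our results.

\end{document}
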